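\documentclass[11pt]{article}
\usepackage{times,fullpage,amssymb,amsmath,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\title{Fewer Log Logs for Discrete and Continuous Fr\'echet Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give faster exact algorithms for the Fr\'echet distance between two polygonal curves with $n$ vertices in any constant dimension, improving all three of the recent bounds of Chan and Hair.
\begin{enumerate}
\item The discrete Fr\'echet distance can be computed in $O((n^2/\log^2n)\log\log n\log\log\log n)$ expected time, and in $O((n^2/\log^2n)(\log\log n)^{3/2})$ deterministic time. The previous bound was $O((n^2/\log^2n)(\log\log n)^2)$.
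\item The decision version of the continuous problem can be solved in $O((n^2/\log^2n)\log\log n\log\log\log n)$ deterministic time. The previous bound was again $O((n^2/\log^2n)(\log\log n)^2)$.
\item The continuous Fr\'echet distance can be computed in $O((n^2/\log^2n)(\log\log n)^{3/2}\log\log\log n)$ expected time, which is less than was previously needed for a single decision. The previous bound had an unspecified power of $\log\log n$, at least the third.
\end{enumerate}
The randomized discrete bound and the continuous decision bound are within a $\log\log\log n$ factor of the best known bound for longest common subsequence over a general alphabet.
\end{abstract}

\section{Introduction}

Let $P=\langle p_0,\ldots,p_n\rangle$ and $Q=\langle q_0,\ldots,q_n\rangle$ be polygonal curves in $\R^d$, with $d$ constant, viewed as piecewise linear maps on $[0,n]$. The cost of a path from $(0,0)$ to $(n,n)$ is the maximum of $\|P(x)-Q(y)\|$ over its points $(x,y)$. The \emph{continuous Fr\'echet distance} is the least cost of an $xy$-monotone curve. The \emph{discrete Fr\'echet distance} is the least cost of a sequence of grid points with steps $(1,0)$, $(0,1)$, and $(1,1)$. Dynamic programming (DP) computes the latter in $O(n^2)$ time, and Alt and Godau~\cite{AG95} computed the former in $O(n^2\log n)$ time.

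\paragraph{Previous Results.}
We work in the same model as Chan and Hair~\cite{CH26}: a real RAM with constant-degree algebraic predicates on reals, and with the usual operations and table lookup on $(\log n)$-bit integers.

Agarwal, Ben Avraham, Kaplan, and Sharir~\cite{AAKS14} solved the discrete decision problem in $O((n^2/\log^2n)\log\log n)$ time, and lost a logarithmic factor in computing the distance. The continuous problem was sped up by Buchin, Buchin, Meulemans, and Mulzer~\cite{BBMM17} and then by Cheng and Huang~\cite{CH25}. Chan and Hair were the first to save two logarithmic factors for every version. Their bounds appear in the table below.

\paragraph{Why Log Logs?}
A polynomial improvement would refute the Orthogonal Vectors Hypothesis~\cite{Bri14}, and saving a sufficiently large power of $\log n$ would give new algorithms for formula satisfiability~\cite{AB18}. The natural benchmark is $O((n^2/\log^2n)\log\log n)$, the best bound known both for the discrete decision problem and for longest common subsequence over a general alphabet~\cite{Gra16}. Its one $\log\log n$ factor is the number of bits needed to describe an input symbol to a lookup table. Chan and Hair pay a second such factor for the entries of the DP table, and they also make $\Theta(\log\log n)$ calls to a decision algorithm. We ask whether these further costs are needed.

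\paragraph{New Results.}
Write $L\approx\log\log n$. Each running time below is $O(n^2/\log^2n)$ times the listed factor. Our randomized algorithms are Las Vegas, and none of our algorithms assumes general position.
\begin{center}
\begin{tabular}{l|l|l}
 & Chan and Hair~\cite{CH26} & This paper\\ \hline
discrete distance, deterministic & $L^2$ & $L^{3/2}$ \quad(Theorem~\ref{thm:det})\\
discrete distance, randomized & $L^2$ & $L\log L$ \quad(Theorem~\ref{thm:rand})\\
continuous decision, deterministic & $L^2$ & $L\log L$ \quad(Theorem~\ref{thm:decision})\\
continuous distance, randomized & $L^{O(1)}$, at least $L^3$ & $L^{3/2}\log L$ \quad(Theorem~\ref{thm:cont})
\end{tabular}
\end{center}
We do not reach $O(n^2/\log^2n)$, and we do not save any further power of $\log n$. For the continuous distance, a factor of about $\sqrt L$ still separates us from the benchmark.

\paragraph{Techniques.}
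We keep the framework of~\cite{CH26}. The DP is divided into blocks and mini-blocks, and the search for the answer stops being expensive once most blocks have no critical value left. Three things are different.
\begin{itemize}
\item For the discrete distance (Section~\ref{sec:discrete}), we test many values in one pass, storing DP entries by their differences as Masek and Paterson~\cite{MP80} did for edit distance. A telescoping argument gives the deterministic bound. For the randomized bound, we show that the narrower the search interval is, the more values can be tested for the price of one. The number of known bits of the answer then grows geometrically. (Searches of growing arity also appear in the bottleneck algorithms of Gabow and Tarjan~\cite{GT88}.)
\item For the continuous decision problem (Section~\ref{sec:decision}), we observe that a path forgets its exact position when it turns inside a mini-block. Only paths that go straight through many mini-blocks carry more information. We handle these by a dyadic recursion along each strip, organized like the fast multipole method~\cite{GR87}.
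\item For the continuous distance (Sections~\ref{sec:reduce} and~\ref{sec:cont}), we run most of the binary search inside a thin random corridor of the diagram. Each decision on the whole diagram either confirms many bits of the answer or is likely to eliminate half of the corridors. This is related to Chan's randomized optimization technique~\cite{Cha99}, but the subproblems are solved only partially, and not recursively.
\end{itemize}

\section{Blocks, Paths, and Tables}\label{sec:prelim}

Let $L\approx\log\log n$, $B\approx\log^{30}n$, and $b\approx\eps\log n/L$ be powers of $2$, where $\eps>0$ is a small constant depending on $d$. Put
\[
m=B/b,\qquad F=n^2L/\log^2n=\Theta\bigl(n^2/(b\log n)\bigr).
\]
A cost of $O(n^2/\log^3n)$ is \emph{negligible}; it can be paid $L^{O(1)}$ times within $o(F)$. By repeating the last vertices, we assume that all subdivisions of $[0,n]$ below are exact. We divide $[0,n]^2$ into closed $B\times B$ \emph{blocks}, and these into closed $b\times b$ \emph{mini-blocks}. The \emph{lines} of a block are the $m+1$ vertical segments of length $B$ that bound its mini-blocks, numbered $0,\ldots,m$.

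Fix a value $r$. A point $(x,y)$ is \emph{free} if $\|P(x)-Q(y)\|\le r$. A point $u$ \emph{reaches} $v$ if a path of free points, of the kind allowed in the problem at hand, leads from $u$ to $v$. In the discrete problem, all points are grid points. In the continuous problem, the free part of a grid cell is convex, and the free part of a closed grid edge is a possibly empty segment called its \emph{door}~\cite{AG95}.

We call $r$ \emph{feasible} if $(0,0)$ reaches $(n,n)$. The distance $r^*$ is the least feasible value. A \emph{bracket} is an interval $(r^-,r^+]$ containing $r^*$, and a value is \emph{inside} the bracket if it lies in the open interval $(r^-,r^+)$. Initially $r^-=-1$, and $r^+$ is large enough that every point is free.

\paragraph{Crossing Paths.}
The \emph{entries} of a rectangle are the points of its left and bottom sides, ordered downward and then rightward. Its \emph{exits} are the points of its top and right sides, ordered rightward and then downward. A point of the rectangle is \emph{lit} if some entry reaches it, and \emph{live} if it reaches some exit. For a live entry $u$, let $\first(u)$ and $\last(u)$ be the first and last exits that it reaches. The following facts are well known~\cite{AG95,BKS15,BKN21,CH26}. We also use their images under transposition and under rotation by $180^\circ$, that is, under exchanging or reversing the two curves.

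\begin{lemma}\label{lem:cross}
In any rectangle:
\begin{enumerate}
\item[(a)] $\first$ and $\last$ are nondecreasing on the live entries;
\item[(b)] a live entry $u$ reaches exactly the lit exits in $[\first(u),\last(u)]$;
\item[(c)] in the continuous problem, all live points on one edge of the left side have the same first exit.
\end{enumerate}
\end{lemma}
\begin{proof}
Two paths whose entries and exits are in opposite orders share a point, where we can switch from one to the other. This gives (a). For (b), let an entry $u'$ reach an exit $v$ in the interval. This path meets the path from $u$ to $\first(u)$ if $u'\le u$, and the path from $u$ to $\last(u)$ otherwise. For (c), the lower of two such points reaches the upper one along the door, while the upper one comes earlier in the entry order; now apply (a).
\end{proof}

\paragraph{Tables.}
In the discrete problem, the \emph{type} of a rectangle at $r$ records which points are free. In the continuous problem it records, for each row of cells, which vertical doors are empty and the order (with ties) of the heights of their endpoints and of the two ends of the row. It records the same for each column. The type determines all reachability relations among points whose positions are named by door endpoints, since the DP of~\cite{AG95} makes no other comparisons.

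Divide one curve into \emph{slabs} of equal length, between $B$ and $B^2$, and the other into \emph{windows} of length $b$. The product of a slab and a window is a \emph{strip}. The next lemma uses the counting argument of~\cite{CH25,CH26}.

\begin{lemma}\label{lem:id}
Given at most $B$ values of $r$, we can assign an $O(bL)$-bit ID to every strip in negligible time, so that two strips with the same slab and ID have the same type at each given value. The constant in $O(bL)$ does not depend on $\eps$.
\end{lemma}
\begin{proof}
Fix a slab. Each fact recorded in a type is decided by the signs of $O(1)$ constant-degree polynomials in two vertices of the window. In all, there are $B^{O(1)}$ such polynomials on $\R^{2d}$. In $B^{O(1)}$ time we build a point location structure that returns the index of the sign vector of a point in $O(\log B)$ time~\cite{CEGS91}. The \emph{key} of a window is the list of these indices for all $O(b^2)$ pairs of its vertices.

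A key is a sign pattern of $B^{O(1)}$ constant-degree polynomials in $d(b+1)$ variables, so there are only $B^{O(b)}=2^{O(bL)}$ distinct keys~\cite{PR93}. We sort the keys and let the ID be the rank among the distinct keys. Over all slabs, the time is $O((n/B)(n/b)\,b^2\log n)+nB^{O(1)}$.
\end{proof}

We keep one representative window for each slab and ID. Consider a function of a slab, an ID, and $O(bL)$ further bits that can be computed from the representative in $2^{O(bL)}$ time. We can tabulate it in $n^{1+O(\eps)}$ time, which is negligible. A \emph{lookup} then takes $O(1)$ time plus the number of words in the answer.

\section{Discrete Fr\'echet Distance Algorithms}\label{sec:discrete}

\subsection{DP on Compressed Lines}

Suppose that each point of a block has a \emph{weight} in $\{-\infty,1,\ldots,K,+\infty\}$, where $K=O(B)$, and that the weights between two consecutive lines are determined by the ID of that strip. Suppose also that each entry has an initial value in the same set. Let $\val(v)$ be the minimum, over all entries $u$ and all lattice paths from $u$ to $v$ (free or not), of the maximum of the initial value of $u$ and the weights on the path. This satisfies the usual DP recurrence.

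The \emph{code} of a line lists its values from bottom to top. An infinite value takes two bits. A finite value is written as its difference $\Delta$ from the preceding finite value (or from $0$), using a prefix code with $O(1+\log(1+|\Delta|))$ bits. We need two bounds on the length of a code:
\begin{itemize}
\item It is $O(B)$ if the finite values are monotone.
\item It is $O(B+\rho\log K)$ if the sequence of finite values changes $\rho$ times.
\end{itemize}

\begin{lemma}\label{lem:sweep}
We can compute $\val$ on the exits of a block in $O(B+\Lambda/\log n)$ time, where $\Lambda$ is the total length of the codes of its lines.
\end{lemma}
\begin{proof}
Compute the values on the left and bottom sides directly. We obtain the code of each line from that of the previous line by moving up the strip between them. The state consists of the current row number, the $b+1$ values in that row, and the most recent finite value on each of the two lines. This is $O(bL)$ bits.

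A lookup takes the ID, the state, and the next $bL$ bits of the input code. It runs the DP on all rows whose input values are contained in those bits. It returns the number of bits consumed, the new state, and the corresponding piece of the output code, which we append by shifts. A value takes $O(L)$ bits, so every lookup but the last consumes $\Omega(\log n)$ bits. Packing the bottom row and unpacking the top row take $O(b)$ time per strip.
\end{proof}

The \emph{summary} of a block at $r$ lists its lit exits, and $\first(u)$ and $\last(u)$ for each live entry $u$. By Lemma~\ref{lem:cross}, it lets us find the exits reached from any set of entries in $O(B)$ time.

To compute it, give weight $-\infty$ to free points and $+\infty$ to the others, and initialize each entry with its index. Then $\val(v)$ is the first entry that reaches $v$. By the rotated form of Lemma~\ref{lem:cross}(a), applied to the part of the block left of a line, the finite values on that line are monotone. Hence $\Lambda=O(mB)$. Reversing the indices and rotating the diagram give the remaining data. All summaries at one value $r$, and with them a decision, thus take $O(F)$ time.

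\begin{lemma}\label{lem:finish}
Given a bracket with $O(n^2/B^3)$ of the distances $\|p_i-q_j\|$ inside it, counted with multiplicity, we can find $r^*$ in $O(F)$ deterministic time.
\end{lemma}
\begin{proof}
Compute the summaries at $r^-$. Following~\cite{CH26}, call a block \emph{bad} if one of its distances is inside the bracket. There are $O(n^2/B^3)$ bad blocks. We identify them by one lookup per strip, using IDs whose sign vectors compare the distances with both $r^-$ and $r^+$. The summaries of the other blocks are valid at every $r$ inside the bracket. Running the ordinary DP in the bad blocks, we can now decide any $r$ in $O(n^2/B)$ time. Finish by binary search on the ranks of the distances, using distance selection in $n^{2-\Omega(1)}$ time~\cite{AASS93,AE99}.
\end{proof}

\subsection{A Deterministic Search}

By distance selection, take every $\lceil n^2/B^3\rceil$-th distance as a \emph{pivot}. It suffices to find a bracket with none of these $O(B^3)$ pivots inside.

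Let $T=2^{\lceil\sqrt L\rceil}$. In each round, choose values $r^-=r_0<r_1\le\cdots\le r_T=r^+$ that divide the remaining pivots evenly. Give a point weight $t$ if its distance lies in $(r_{t-1},r_t]$, weight $-\infty$ if it is at most $r^-$, and weight $+\infty$ if it exceeds $r^+$. Compute the left and bottom sides of the whole diagram directly, and apply Lemma~\ref{lem:sweep} to the blocks in order, passing on the values at their boundaries.

Let $D(v)$ be the least $r$ at which $(0,0)$ reaches $v$. Weights are a monotone function of distances, so $\val(v)$ is the weight that the distance $D(v)$ would receive. In particular, $t^*=\val(n,n)$ gives the next bracket $(r_{t^*-1},r_{t^*}]$. There are $O(\log B/\log T)=O(\sqrt L)$ rounds.

Let $U_i$ be the number of finite values on all lines of all blocks in round $i$. Exactly $U_{i+1}$ of them equal $t^*$. Whenever the sequence of finite values on a line changes, one of the two values involved differs from $t^*$. So there are at most $2(U_i-U_{i+1})$ changes, and the total code length in the round is
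\[
O\bigl(n^2/b+(U_i-U_{i+1})\sqrt L\bigr).
\]
Since $U_1=O(n^2/b)$, the sum over all rounds is $O((n^2/b)\sqrt L)$. The total time is $O(F\sqrt L)$.

\begin{theorem}\label{thm:det}
In any constant dimension, the discrete Fr\'echet distance can be computed deterministically in $O((n^2/\log^2n)(\log\log n)^{3/2})$ time.
\end{theorem}

\subsection{A Randomized Search of Growing Arity}

Codes become long when many different values enter a block. We now show that most of these values can be carried across the block by a single summary. We indicate the value of $r$ by a subscript.

Identify the entries and exits of a block with their indices. For entries $u<u'$, let
\[
\gap_r(u,u')=\first_r(u')-\last_r(u)
\]
if both are live at $r$, and $+\infty$ otherwise. This is nonincreasing in $r$.

Fix values $r_1\le r_T$ and a set $S$ of entries. Let $A$ be the set of members of $S$ that are live at $r_1$. Call two consecutive members of $A$ an \emph{unstable pair} if their gap is at least $2$ at $r_1$ and is strictly smaller at $r_T$. The \emph{core} of $S$ consists of the first and last members of $A$, the members of all unstable pairs, and the members of $S\setminus A$ that are live at $r_T$.

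\begin{lemma}\label{lem:core}
Let $r\in[r_1,r_T]$. At $r$, an exit $v$ is reached from $S$ if and only if it is reached from the core of $S$, or it is lit and lies in $[\first_{r_1}(u),\last_{r_1}(u)]$ for some $u\in A$.
\end{lemma}
\begin{proof}
The intervals $[\first_r(u),\last_r(u)]$ grow with $r$, so the ``if'' direction follows from Lemma~\ref{lem:cross}(b).

Conversely, let $u\in S$ reach $v$ at $r$, and suppose that $v$ lies in none of the listed intervals. If $u\notin A$, then $u$ is in the core, so assume $u\in A$. By symmetry, assume $v>\last_{r_1}(u)$. Let $a\ge u$ be the last member of $A$ with $\last_{r_1}(a)<v$. By Lemma~\ref{lem:cross}(a),
\[
\first_r(a)\le\last_{r_1}(a)<v\le\last_r(u)\le\last_r(a),
\]
so $a$ reaches $v$ at $r$. If $a$ is the last member of $A$, it is in the core. Otherwise its successor $a'$ has $\last_{r_1}(a')\ge v$, and hence $\first_{r_1}(a')>v$. Thus $\gap_{r_1}(a,a')\ge2$. The displayed inequalities show that this gap decreases, so the pair is unstable.
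\end{proof}

\paragraph{Events.}
We choose test values so as to make cores small. Consider the following families of real values, called \emph{events}, each taken with multiplicity over all blocks:
\begin{enumerate}
\item the distances $\|p_i-q_j\|$;
\item for each point on a line, the least $r$ at which it is lit in its block;
\item for each entry, the least $r$ at which it is live;
\item[$4_\lambda$.] for all entries $u<u'\le u+\lambda$ and all $g\in\{1,\ldots,\lambda\}$, the least $r$ with $\gap_r(u,u')\le g$.
\end{enumerate}
There is one family $4_\lambda$ for each power of two $\lambda\le B$, so there are $O(L)$ families.

Draw $B^9$ independent samples, each by choosing a uniformly random family and then a uniformly random event in it. An event can be computed by brute force within its block in $B^{O(1)}$ time. By the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{DKW56}, with probability $1-e^{-\Omega(B)}$ the fraction of samples in every interval is within $B^{-4}$ of its expectation. We assume that this holds. Otherwise the algorithm is still correct and takes polynomial time.

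Call a bracket \emph{$k$-fine} if at most a $1/k$ fraction of the samples are inside it. For $k\le B^4$, an $O(L/k)$ fraction of each family is then inside it. In particular, Lemma~\ref{lem:finish} applies to a $B^4$-fine bracket.

\begin{lemma}\label{lem:many}
Suppose that the bracket is $k$-fine, with $k\le B^4$, and that $T^6L^4\le k$ and $T\le B^{1/3}$. Then any $T$ values $r_1\le\cdots\le r_T$ inside the bracket can be decided in $O(F)$ total time.
\end{lemma}
\begin{proof}
Compute all summaries at $r_1$ and at $r_T$. Give each point the least $t$ for which it is free at $r_t$ as its weight, or $+\infty$ if there is none. Process the blocks in order. For the current block, let $S_1\subseteq\cdots\subseteq S_T$ be the sets of entries reached from $(0,0)$ at $r_1,\ldots,r_T$. Compute their cores from the two summaries.

Apply Lemma~\ref{lem:sweep} twice. In the first run, every entry has initial value $1$; this gives the lit exits at each $r_t$. In the second run, an entry starts with the least $t$ such that it belongs to the core of $S_t$, or with $+\infty$. For each $t$, this gives the exits reached at $r_t$ from a subset of $S_t$ that contains its core. Lemma~\ref{lem:core} now yields the exits reached from $S_t$. Apart from the two runs, this takes $O(TB)$ time per block, which is negligible in total. It remains to show that the codes have total length $O(n^2/b)$.

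Let $\lambda\in[T^2L,2T^2L)$ be a power of two. Let $e_\beta$ be the number of events of block $\beta$ in families $3$ and $4_\lambda$ that are inside the bracket. These families have $O(\lambda^2B)$ events per block, so
\[
\sum_\beta e_\beta=O\bigl((n/B)^2\lambda^2BL/k\bigr).
\]
We claim that every core in $\beta$ has size $O(B/\lambda+e_\beta)$. Only $O(B/\lambda)$ consecutive pairs of $A$ are more than $\lambda$ apart. Only $O(B/\lambda)$ of them have a gap above $\lambda$ at $r_1$, because positive gaps occupy disjoint ranges of exits. Every other unstable pair has an event of family $4_\lambda$ in $(r_1,r_T]$, with $g$ one less than its gap at $r_1$. Every core member outside $A$ has an event of family $3$ there. This proves the claim.

Now fix a line. At each $r_t$, Lemma~\ref{lem:cross}(b) shows that each of the $O(T(B/\lambda+e_\beta))$ core members reaches the lit points in one interval of the line. The endpoints of all these intervals cut the line into $O(T^2(B/\lambda+e_\beta))$ pieces. In the second run, all points of one piece that are lit at $r_1$ have the same value. In the first run, all points that are lit at $r_1$ have value $1$. In both runs, a point that is not lit at $r_T$ has value $+\infty$. Every remaining point has an event of family $2$ inside the bracket, and there are $O((n^2/b)L/k)$ such points in all.

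Each change of value costs $O(L)$ bits. The total code length is therefore
\[
O\Bigl(\frac{n^2}{b}+L\sum_\beta mT^2\Bigl(\frac B\lambda+e_\beta\Bigr)+\frac{n^2L^2}{bk}\Bigr)
=O\Bigl(\frac{n^2}{b}\Bigl(1+\frac{T^6L^4}{k}\Bigr)\Bigr)=O\Bigl(\frac{n^2}{b}\Bigr).\qedhere
\]
\end{proof}

Start with $k=1$. In each round, test $T$ evenly spaced order statistics of the samples inside the bracket. This makes the bracket $k(T+1)$-fine. While $k<L^8$, take $T=1$ and use an ordinary decision. Afterwards, take the largest $T$ allowed by Lemma~\ref{lem:many}, so that $T+1\ge\min\{k^{1/12},B^{1/3}\}$. Each stage has $O(\log L)$ rounds, after which $k\ge B^4$. Each round takes $O(F)$ time.

\begin{theorem}\label{thm:rand}
In any constant dimension, the discrete Fr\'echet distance can be computed by a Las Vegas algorithm in $O((n^2/\log^2n)\log\log n\log\log\log n)$ expected time.
\end{theorem}

\section{Continuous Fr\'echet Distance Decision Algorithm}\label{sec:decision}

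We again compute a summary for every block. The main task is to find lit and live points on the lines while spending only $O(b)$ bits per mini-block.

A \emph{front} on a vertical segment is a set that meets each grid edge in a possibly empty closed upper part of its door. Fronts on horizontal segments are defined in the same way, with right parts. The sets reached on the sides of rectangles below are all fronts.

\subsection{Encoding Fronts}

\begin{lemma}\label{lem:ports}
The type of a mini-block determines at most $2b$ points on its top side, called \emph{ports}, with the following property. For every front $X$ on the left side, the leftmost point reached from $X$ on any top edge is a port. Symmetrically, there are at most $2b$ ports on the right side, for fronts on the bottom side.
\end{lemma}
\begin{proof}
All terms refer to the mini-block. Take the leftmost lit point of each top edge. For each left edge with live points, also take their common first exit (Lemma~\ref{lem:cross}(c)), if it is on the top side.

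Let $v$ be the leftmost point reached from $X$ on a top edge $e$, and let $u\in X$ reach it. If $\first(u)\in e$, then $v=\first(u)$. Otherwise the leftmost lit point of $e$ lies between $\first(u)$ and $v$. By Lemma~\ref{lem:cross}(b) it is reached from $u$, so it equals $v$.
\end{proof}

The front that $X$ produces on the top side can thus be encoded by $2b$ bits, saying which ports it contains. Both the horizontal and the vertical strip through the mini-block can interpret these bits from their IDs.

\begin{lemma}\label{lem:probes}
Consider a rectangle with $b$ rows and a set $Z$ of exits. There is a set $W$ of at most $|Z|+b$ points on the left side such that, for every front $X$ on that side, $X$ and $X\cap W$ reach the same points of $Z$.
\end{lemma}
\begin{proof}
Put into $W$ the highest live point of each left edge. For each $z\in Z$, also put in the highest point $u_z$ of the left side that reaches $z$, if there is one.

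Suppose that $u\in X$ lies on the edge $e$ and reaches $z$. If $u_z\in e$, then $u_z\in X$. Otherwise, the highest live point of $e$ belongs to $X$ and lies between $u$ and $u_z$. It reaches $z$ by the rotated form of Lemma~\ref{lem:cross}(b).
\end{proof}

\subsection{DP along Strips}

\begin{lemma}\label{lem:lit}
Suppose that the type of each mini-block determines $O(b)$ \emph{marks} on its left side, each at the height of one of its door endpoints. In $O(F\log L)$ time, we can find the lit exits of every block and determine which marks are lit in their block. The latter information is returned as one packed bit string per line.
\end{lemma}

\begin{proof}
We first describe the computation for one block, and then run it on many blocks at once.

\medskip\noindent\emph{One row of mini-blocks.}
Consider a row $\mu_0,\ldots,\mu_{m-1}$ of mini-blocks in the block, where $\mu_t$ has left side $\sigma_t$ and right side $\sigma_{t+1}$. Let $X_0$ be the free part of $\sigma_0$, with the lower endpoints of its doors as ports. For $t\ge1$, let $X_t$ be the front on $\sigma_t$ reached from the lit part of the bottom side of $\mu_{t-1}$. Any path from an entry of the block comes into the row through $\sigma_0$ or through its bottom side. Hence the lit part of $\sigma_t$ is exactly the set reached from $X_0\cup\cdots\cup X_t$.

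The \emph{targets} of index $t$ are the top ports of $\mu_t$ and the marks on $\sigma_t$. We give a procedure that receives $X_0,X_1,\ldots$ one at a time. After receiving $X_t$, it reports the targets of index $t$ that are reached from $X_0\cup\cdots\cup X_t$. For a dyadic interval $I=[t_1,t_2)$ of $2^k$ indices, define:
\begin{itemize}
\item $\Out(I)$, the front on $\sigma_{t_2}$ reached from the $X_t$ with $t\in I$;
\item $\In(I)$, the set of targets with index in $I$ that are reached from the $X_t$ with $t<t_1$.
\end{itemize}

Each of these has few possible values. The lowest point of $\Out(I)$ on each edge is reached from a single port. So $\Out(I)$ is the front reached from at most $b$ of the $O(2^kb)$ ports on the sides $\sigma_t$ with $t\in I$.

The set $\In(I)$ consists of the targets reached from some front $X$ on $\sigma_{t_1}$. For each $t\in I$, apply Lemma~\ref{lem:probes} to the top ports of $\mu_t$, in the rectangle between $\sigma_{t_1}$ and $\sigma_{t+1}$. Apply it also to the marks on $\sigma_t$, in the possibly degenerate rectangle between $\sigma_{t_1}$ and $\sigma_t$. The union $W$ of the resulting sets has $O(2^kb)$ points. We may replace $X$ by the lowest point of $X\cap W$ on each edge.

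In both cases there are at most
\[
\sum_{i\le b}\binom{O(2^kb)}{i}=2^{O(b(k+1))}
\]
possible values, and they can be listed from the type of the row. We encode a value by its index in this list, using a fixed length of $O(b(k+1))=O(bL)$ bits.

The procedure is recursive: it is given $\In(I)$ and returns $\Out(I)$. If $I=\{t\}$, it waits for $X_t$, and then obtains its report and $\Out(I)$ from $\In(I)$ and $X_t$. Otherwise, let $I'$ and $I''$ be the halves of $I$, and proceed as follows.
\begin{enumerate}
\item Obtain $\In(I')$ by restricting $\In(I)$, and recurse on $I'$.
\item Obtain $\In(I'')$ by restricting $\In(I)$ and adding the targets reached from $\Out(I')$. Recurse on $I''$.
\item Obtain $\Out(I)$ as the union of $\Out(I'')$ and the front reached from $\Out(I')$.
\end{enumerate}
Each step is a function of the type of the row, of $I$, and of $O(b(k+1))$ bits. The lit part of $\sigma_m$ is $\Out([0,m))\cup X_m$, which we decode in $O(b)$ time.

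\medskip\noindent\emph{One block.}
Run this procedure on each row of mini-blocks, and its transpose, without marks, on each column. Visit the mini-blocks in lexicographic order. When we visit $\mu$, the procedure for its row reports the top ports reached from the lit part of its left side. By Lemma~\ref{lem:ports}, this is precisely the next input for the procedure of its column. Likewise, the column's report is the next input for the row. By induction, every input is correct and is available when needed.

\medskip\noindent\emph{Many blocks.}
Different blocks are independent, and the sequence of steps is the same in all of them. Divide the diagram into \emph{groups} of $L\times L$ blocks, compute IDs for slabs of length $LB$ on both curves, and process the blocks of a group in lockstep.

Corresponding rows of mini-blocks in $L$ side-by-side blocks form a single strip, with a single ID. We store their encodings consecutively. One lookup performs a step of level $k$ for $\lceil L/(k+1)\rceil$ of these blocks, since it involves $O(bL)$ bits. So the step takes $O(k+1)$ time for all $L$ blocks. The whole recursion for the strip takes time
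\[
O\Bigl(\sum_{k\ge0}(m/2^k)(k+1)\Bigr)=O(m).
\]
Columns are treated in the same way. This is $O(Lm^2)$ time per group.

At each of the $m^2$ mini-block positions, the reports form an $L\times L$ matrix of $O(b)$-bit fields. They are produced packed by rows and are needed packed by columns, or vice versa. A row of this matrix fits in a word if $\eps$ is small. We transpose the matrix by exchanging its off-diagonal quadrants and recursing in all four quadrants simultaneously. This takes $\log L$ stages of $O(L)$ masks and shifts. The same transposition, applied to $L$ blocks and $L$ vertically consecutive positions, collects the bits of the marks line by line.

The total time is $O((n/(LB))^2m^2L\log L)=O(F\log L)$.
\end{proof}

\subsection{Summaries}

A \emph{test} at $r$ is the evaluation of one fact in the type of a row or column of the whole diagram. That is, it asks whether a door is empty, or compares a door endpoint with another one or with an end of its edge.

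\begin{lemma}\label{lem:summary}
Given $\tilde r$, we can build a summary for every block in $O(F\log L)$ total time, with the following property. Let $r$ be any value at which the block has the same type as at $\tilde r$. Given fronts on its left and bottom sides, with endpoints named by door endpoints, we can find the exits that they reach at $r$ in $O(B^{3/2})$ time. This query uses $r$ only through tests.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lit} and its rotation, we know the lit exits and the live entries. We will show how to find $\first(u)$ for a live entry $u$ in $O(\sqrt B)$ time; $\last(u)$ is found by transposition. This suffices. On each edge, a front reaches the same points as its lowest or leftmost point. By Lemma~\ref{lem:cross}(b), the answer is therefore the set of lit exits in a union of $2B$ intervals, which we find by sorting.

We follow the highest useful path from line to line, as in~\cite[Section~5]{CH26}. Let $V_t$ be the strip of the block between lines $t$ and $t+1$. Call an edge of line $t+1$ \emph{useful} if it contains a point that is lit in $V_t$ and live in the block. Number the edges of each line $1,\ldots,B$ from the bottom. Let $g_{t+1}(e)$ be the highest useful edge of line $t+1$ that is not above $e$, or $0$ if there is none.

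\medskip\noindent\emph{One step.}
Let $u$ be an entry of $V_t$ that is live in the block, and write $\first(u)$ for the first exit of the block that it reaches. If $u$ reaches the top side of $V_t$, or if $t=m-1$, then $\first(u)$ is its first exit in $V_t$. Otherwise, let $h$ be the highest edge of line $t+1$ that contains a point reached from $u$, and let $e=g_{t+1}(h)$. We claim that the lower endpoint $u'$ of the door of $e$ is live, and that $\first(u')=\first(u)$.

Let $w$ be the highest live point of line $t+1$ reached from $u$. By Lemma~\ref{lem:cross}(a), applied to the right of this line, $\first(w)=\first(u)$. An edge containing $w$ is useful and not above $h$. Hence $e\neq0$, and the highest live point $w'$ of $e$ is not below $w$. Since $e$ is useful, $w'$ is lit in $V_t$. Also, $w'$ is not above the top of the door of $h$, which $u$ reaches. By Lemma~\ref{lem:cross}(b) in $V_t$, the point $u$ reaches $w'$, and so $w'=w$. The claim now follows from Lemma~\ref{lem:cross}(c).

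The outcome in $V_t$, either an exit or the edge $h$, is given by one lookup. In the first step, we locate $u$ among the door endpoints of its row or column of $V_t$ by $O(\log B)$ tests. In later steps, $u$ is specified by an edge number.

\medskip\noindent\emph{Useful edges.}
On the right side of each mini-block, mark the ports and the lowest point of each edge that is reached from the left side. The rotated Lemma~\ref{lem:lit} tells us which marks are live in the block. An edge $e$ of line $t+1$ is useful exactly when its lowest point that is lit in $V_t$ exists and is live. This point is reached from the left side of the adjacent mini-block, or from a front on its bottom side. So it is a mark, by Lemma~\ref{lem:ports}, and the ID of $V_t$ tells us which one. We thus obtain the useful edges of a line by $O(B/\log n)$ lookups on consecutive pieces of its bit string.

\medskip\noindent\emph{Jumps.}
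Let $h_t(e)$ be the highest edge of line $t+1$ reached from the edges $1,\ldots,e$ of line $t$. Set it to $0$ if there is none, and to $B+1$ if these edges reach the top side of $V_t$. If the door of $e$ has a live point, then by Lemma~\ref{lem:cross}(a) the lower edges make no difference. Let both $h_t$ and $g_{t+1}$ fix $0$ and $B+1$. A step is then an application of $g_{t+1}\circ h_t$, and both factors are nondecreasing maps on $\{0,\ldots,B+1\}$.

Write such a map $f$ as an $O(B)$-bit string, with $f(i)-f(i-1)$ zeros before the $i$th one. The string of $h_t$ is given by a lookup. The string of $g_{t+1}$ is produced from the useful edges, $\Theta(\log n)$ edges at a time, remembering the last useful one. To form $g\circ f$, scan the string of $f$. At each one, output a one. At each zero, advance past the next one of $g$, and output the zeros passed on the way. This is a finite automaton with two input heads, so a table simulates $\Theta(\log n)$ of its moves at once. A composition therefore takes $O(B/\log n)$ time. By storing the number of ones before each word, we can also evaluate a map in $O(\log B)$ time.

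Divide the strips into runs of $\lceil\sqrt m\rceil$, and compose the steps within each run. This takes $O(mB/\log n)$ time per block, or $O(F)$ in total. A query takes single steps to the end of its run. It then jumps over whole runs, until the next jump would return $B+1$ or only one run remains, and it finishes with single steps. The time is $O(\sqrt m\log B)=O(\sqrt B)$.

All data used in a query depend only on the type of the block, and they refer to points by door endpoints. They are therefore valid at $r$.
\end{proof}

To decide $r$, compute the reachable fronts on the left and bottom sides of the diagram in $O(n)$ time, build the summaries at $r$, and query the blocks in order. The queries take $O(n^2/\sqrt B)$ time in total.

\begin{theorem}\label{thm:decision}
In any constant dimension, we can decide whether the continuous Fr\'echet distance is at most a given value in $O((n^2/\log^2n)\log\log n\log\log\log n)$ deterministic time.
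\end{theorem}

\section{A Reduction to Few Decisions}\label{sec:reduce}

Binary search among polylogarithmically many values would use $\Theta(L)$ decisions. We reduce the cost to that of $O(\sqrt L)$ decisions.

\begin{lemma}\label{lem:corridor}
Let $\pi_0<\cdots<\pi_M$ be given, with $M=B^{O(1)}$ and $r^*\in(\pi_0,\pi_M]$. We can find the index $i$ with $r^*\in(\pi_{i-1},\pi_i]$ in $O(F\sqrt L\log L)$ expected time.
\end{lemma}

\begin{proof}
Let $s\approx\sqrt L$, and divide the diagram into $s\times s$ square \emph{regions}, each a union of groups. A \emph{corridor} is a chain of $2s-1$ regions from the bottom left to the top right, with each step going right or up. There are at most $4^s$ corridors.

Call a corridor \emph{feasible at $r$} if the block-by-block DP, restricted to its blocks, reaches $(n,n)$. This property is monotone in $r$. Every monotone path runs through a chain of blocks in which consecutive blocks share a side, and the regions of this chain form a corridor. So $r$ is feasible exactly when some corridor is. Let $a(C)$ be the least $i$ such that $C$ is feasible at $\pi_i$, or $\infty$ if there is none. We use two operations.
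\begin{itemize}
\item A \emph{full evaluation} lists all corridors that are feasible at a given value. We build all summaries once and run the DP for each corridor. The time is $O(F\log L+4^sn^2/\sqrt B)=O(F\log L)$.
\item A \emph{thin evaluation} decides whether one given corridor is feasible. Summaries are built group by group, and a corridor contains an $O(1/s)$ fraction of the groups. The time is $O((F\log L)/s)$, including the negligible cost of IDs and tables.
\end{itemize}

Maintain indices $\ell<h$ with $r^*\in(\pi_\ell,\pi_h]$. While $h>\ell+1$, perform the following round.
\begin{enumerate}
\item By a full evaluation, list $\mathcal C=\{C:a(C)<h\}$. If $\mathcal C$ is empty, return $h$.
\item Choose $C\in\mathcal C$ uniformly at random. Note that $\ell<a(C)<h$. By binary search with at most $s$ thin evaluations, find $\ell\le x<a(C)\le y<h$ with $y-x\le\lceil(h-\ell)/2^s\rceil$.
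\item Decide $\pi_x$ by a full evaluation. If it is infeasible, set $(\ell,h)=(x,y)$. Otherwise, set $h=x$.
\end{enumerate}
Each round preserves the invariant and takes $O(F\log L)$ time.

The first outcome of Step~3 occurs at most $\lceil(\log_2M)/s\rceil$ times. Call a round \emph{lucky} if at most half of the corridors $C'\in\mathcal C$ have $a(C')<a(C)$. Whatever has happened before, a round is lucky with probability at least $1/2$. The set $\mathcal C$ never grows, and a lucky round with the second outcome at least halves it, so there are at most $2s+1$ such rounds. Hence there are $O(s+L/s)$ lucky rounds in all, and the expected number of rounds is $O(\sqrt L)$.
\end{proof}

\section{Continuous Fr\'echet Distance Algorithm}\label{sec:cont}

The remaining steps follow the plan of Chan and Hair~\cite[Sections~4 and~5]{CH26}: obtain a much faster decision oracle by sampling blocks, and then simulate it at the unknown answer. We give a short version that does not need general position.

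A \emph{critical value} of a block, row, or column is a value of $r$ at which its type is not locally constant. The outcome of a test changes at only $O(1)$ values, so a block has $O(B^3)$ critical values. We use the following observation twice.

\begin{lemma}\label{lem:sample}
Suppose that each object in a collection has a finite set of critical values. Sample each object independently with probability $p$, and take any bracket with no critical value of a sampled object inside it. The expected number of objects with a critical value inside the bracket is at most $2/p$.
\end{lemma}
\begin{proof}
Order the objects by their largest critical value below $r^*$, in decreasing order. An object with a critical value in $(r^-,r^*)$ precedes every sampled object, and the expected number of such objects is at most $1/p$. The same argument applies to $[r^*,r^+)$.
\end{proof}

\paragraph{A Fast Oracle.}
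Sample each block with probability $B^3/n^2$. The sample has $B$ blocks in expectation. In the event that it has more than $2B$, which has probability $e^{-\Omega(B)}$, we use the algorithm of~\cite{AG95} instead. Otherwise, apply Lemma~\ref{lem:corridor} to the two ends of the initial bracket and the $O(B^4)$ sampled critical values between them. Call a block \emph{bad} if it has a critical value inside the resulting bracket. The expected number of bad blocks is $O(n^2/B^3)$.

We can identify the bad blocks in negligible time. For a given test, the statement that its outcome changes inside the bracket is a semi-algebraic condition of constant complexity on the vertices involved. We include these conditions in the keys of Lemma~\ref{lem:id}. One lookup per horizontal and vertical strip of a block then covers all of its tests.

Build the summaries at one value inside the bracket, in $O(F\log L)$ time. For any $r$ inside the bracket, we can use the summaries in the blocks that are not bad, and the $O(B^2)$-time DP of~\cite{AG95} in the others. This gives a decision oracle that uses $r$ only through tests. Its running time has expectation $O(n^2/\sqrt B)=O(n^2/\log^{15}n)$ over the choice of blocks.

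\paragraph{Settling Rows and Columns.}
To \emph{settle} a set of $N$ rows and columns of the diagram means to shrink the bracket until none of their critical values is inside it. We do this by parametric search~\cite{Meg83}. First fix which doors are empty. Then sort the door endpoints and the two ends of each row or column with a sorting network of depth $O(\log^2n)$~\cite{Bat68}. Finally, compare adjacent elements to fix the ties.

Each of these $O(\log^2n)$ stages consists of $O(Nn)$ tests. We collect the values at which their outcomes change. By repeated median finding and $O(\log n)$ oracle calls, we remove these values from the inside of the bracket. In total, settling takes $O(Nn\log^2n)$ time and $O(\log^3n)$ oracle calls.

\paragraph{Putting Everything Together.}
Sample each row and column with probability $1/\log^5n$, and settle the sample. Apart from oracle calls, this takes $O(n^2/\log^3n)$ expected time. By Lemma~\ref{lem:sample}, an expected $O(\log^5n)$ rows and columns remain unsettled.

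Now run the oracle on an unspecified value inside the bracket. For each test, we check in $O(1)$ time whether its outcome is constant inside the bracket. If it is not, its row or column is unsettled, and we settle it before continuing. When the run ends, the oracle gives the same answer at every value inside the bracket. Values just above $r^-$ are infeasible, so this answer is ``no''. Therefore $r^*=r^+$.

For every outcome of the block sample, the expected number of oracle calls is $O(\log^8n)$. Their total expected cost is thus negligible, and the running time is dominated by Lemma~\ref{lem:corridor}.

\begin{theorem}\label{thm:cont}
In any constant dimension, the continuous Fr\'echet distance can be computed by a Las Vegas algorithm in $O((n^2/\log^2n)(\log\log n)^{3/2}\log\log\log n)$ expected time.
\end{theorem}

\end{document}
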